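# A sharp limit to diversity in tag-based cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traulsen and Schuster [Phys. Rev. E **68**, 046129 (2003)] found that a weak drift from intolerant to tolerant agents makes two tags take turns in dominating a population. They suggested that the same holds for more tags, which then appear in a fixed order. Here we analyze their replicator map rigorously for $n$ tags and weak drift. We find an explicit capacity $N(c)$ that depends only on the cost $c$ of cooperation. On no trajectory do more than $N(c)$ tags dominate again and again. This bound is sharp: for $n<N(c)$ every order of succession in which all tags recur is realized, and for $3\le n<N(c)$ the map is chaotic. For small cost the capacity grows as $c\,e^{\pi^2/6c}$. Roughly $\sqrt N$ tags are maintained for almost all initial conditions in an open set. For two tags we obtain the critical cost and the prefactor of the linear frequency law.

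## I. Introduction

Cooperation that relies on the recognition of tags tends to destroy its own basis. The carriers of a common tag receive the most help, so selection removes the diversity that recognition requires [1]. Any mechanism that opposes this loss raises the question of how much diversity it can maintain.

Riolo et al. [2] simulated agents who help sufficiently similar partners and observed a repeated rise and collapse of cooperative clusters, the "tides of tolerance" [3]. Traulsen and Schuster [4] reduced this model to a map with two tags and two tolerances. They traced the tides to a drift of strength $\varepsilon$ towards tolerance. Numerically they found a frequency proportional to $\varepsilon$ and, for $\varepsilon=0.01$, an end of the alternation at $c\approx0.661$. They also stated, without a derivation, that their main results carry over to more tags and that the tags then appear in a fixed order.

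Later work has dealt with spatial structure [5,6], with conditions for cooperation in finite populations [7,8], and with the genetics of kin recognition [9,10]. These models contain further ingredients such as space, random drift or tag mutations. To our knowledge, neither the number of tags that the deterministic mechanism of [4] supports nor their possible orders has been determined.

Here we answer both questions for weak drift. The number of recurring tags has a sharp upper limit, and below this limit their order is arbitrary. Two of our tools are known. The delayed loss of stability of a dominant tag is an instance of the entry–exit relation; see [11] for maps and [12] for relaxation oscillations of flows. We derive the version needed here directly. Prescribed itineraries are obtained from the Brouwer degree, in the spirit of covering relations [13]. The analogous property of heteroclinic networks is known as switching [14], and chaotic changes of the dominant species have been seen numerically in other replicator systems with mutations [15]. The new ingredient is an exact identity that extends the separatrix of [4] to many tags.

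We first define the model and derive this identity. We then state and prove the results and discuss their dependence on the cost. The estimates for a single tide are collected in the appendices.

## II. Replicator model with $n$ tags

### A. Definition of the model

A donation costs $c\in(0,1)$ and yields the benefit $1$. Tolerant agents donate to everybody, intolerant agents only to carriers of their own tag. Let $x_i$ and $y_i$ be the frequencies of tolerant and intolerant agents with tag $i=1,\dots,n$. We write

$$s_i=x_i+y_i,\qquad q_i=1-s_i,\qquad r_i=x_i/y_i,\qquad w_i=\ln(1+r_i).$$

With $X=\sum_l x_l$, the two payoffs are $X+y_i-c$ and $X+y_i-cs_i$. The mean payoff is $X-c+F$, where

$$F=\sum_l s_lf_l,\qquad f_l=\frac{s_l+cq_l}{1+r_l}.$$

In each step a fraction $\varepsilon<c/2$ of the intolerant agents becomes tolerant. Denoting the next time step by a prime, we have

$$x_i'=x_i(1+y_i-F)+\varepsilon y_i,\qquad y_i'=M_iy_i, \tag{1}$$

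$$M_i=M_0+(1-c)y_i-cx_i,\qquad M_0=1+c-F-\varepsilon. \tag{2}$$

For $n=2$ this is exactly the map of [4]. Since $0\le F\le\sum_l y_l$,

$$c-\varepsilon\le M_i\le2, \tag{3}$$

and the interior of the simplex is invariant. We consider trajectories in the interior. Equation (1) gives

$$M_i(r_i'-r_i)=\varepsilon(1+r_i)-cq_ir_i, \tag{4}$$

$$q_i'=q_i\,[1-s_i(f_i-\bar f_i)], \tag{5}$$

where $\bar f_i=\sum_{l\ne i}s_lf_l/q_i$. Also $s_i'\le2s_i$ and $q_i'\le2q_i$.

Two consequences will be used repeatedly. First, tolerance decays in any tag that does not fill almost the whole population:

$$r_i'\le(1-cq_i/4)\,r_i+2\varepsilon/c\qquad\text{if }q_i\ge2\varepsilon/c. \tag{6}$$

Second, an intolerant tag keeps its lead, because

$$M_l-M_m\ge y_l\,[(1-c)(1-y_m/y_l)-cr_l]. \tag{7}$$

Thus $y_l/y_m$ increases whenever $1-y_m/y_l$ is large compared with $r_l$. The increase is geometric if $y_l$ is bounded below.

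### B. Separatrix

Consider two tags $i,j$ and let $\alpha=y_j/y_i$. From (2),

$$M_i(\alpha'-\alpha)=y_j\,[(1-c)(\alpha-1)+cr_i-c\alpha r_j]. \tag{8}$$

For an integer $k\ge2$ define

$$\theta_k=\frac1{k-2+1/c},\qquad H=\alpha+\theta_kr_i-1,$$

so that $c=\theta_k[(1-c)+c(k-1)]$. For $\varepsilon=0$ and $x_j=0$, Eqs. (4) and (8) combine to

$$M_i(H'-H)=(1-c)\,y_jH+\theta_kc\,r_i\,[(k-1)y_j-q_i]. \tag{9}$$

With two tags the bracket vanishes, and $H=0$ is the separatrix of [4] on the face $x_j=0$. With $k$ tags, of which only $i$ has tolerant carriers, the bracket still has a definite sign in two cases. It is nonnegative if $j$ is the most frequent rival of $i$, so that $H>0$ persists. It is nonpositive if $j$ is the rarest rival, so that $H<0$ persists. Both cases involve the same constant $\theta_k$, which is why the bound below is sharp.

## III. Tides of tolerance for weak drift

### A. Qualitative behavior and results

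Fix a small $\eta>0$. A *reign* of tag $i$ is a maximal time interval on which $q_i<\eta$. We call $i$ the *ruler* and the other tags *challengers*. The first time after a reign is its *exit*. A tag *recurs* if it rules at arbitrarily late times.

The following picture motivates the results. A new ruler is almost purely intolerant, and its $w_i$ then grows by $\varepsilon$ per step. The logarithmic growth rate of the challengers is close to

$$h(w_i),\qquad h(w)=\ln(1+c-e^{-w}).$$

The challengers first decline and later recover. They are back at their initial frequency when $w_i=\tau$, where $\tau$ is the positive zero of the convex function

$$g(w)=\int_0^w h(z)\,dz. \tag{10}$$

At this moment $r_i\approx R=e^\tau-1$ and $\alpha\approx0$. By (9), the ruler can be pushed behind all of its $n-1$ challengers only if $\theta_nR>1$. This condition reads $n<N(c)$, with

$$\boxed{N(c)=e^{\tau(c)}+1-\frac1c.} \tag{11}$$

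Since $\tau>-\ln c$, we have $N>1$.

In the following statements $c$ and $n$ are fixed, $\eta$ is sufficiently small, and $\varepsilon>0$ is sufficiently small for this $\eta$.

**Result 1.** *On every trajectory at most $N(c)$ tags recur. The required smallness of $\eta$ and $\varepsilon$ does not depend on $n$.*

**Result 2.** *Let $2\le n<N(c)$. Let $i_1,i_2,\dots$ be any sequence with $i_{k+1}\ne i_k$ that contains every tag infinitely often. Then some trajectory has exactly this sequence of rulers, and each of its reigns lasts $[\tau+O(\eta)]/\varepsilon$ steps. If every tag appears in the sequence with bounded gaps, the time between reigns is bounded independently of $\varepsilon$.*

**Result 3.** *Suppose that $n=2<N(c)$, or that $n\ge2$ and*

$$cR>8(n-1)^2,\qquad c^3R>16(n-1). \tag{12}$$

*Then all $n$ tags recur for Lebesgue almost every initial condition in the open set $\Omega=\{r_l<\eta,\ q_l>\eta\text{ for all }l\}$. Each reign lasts $[\tau+O(\eta)]/\varepsilon$ steps.*

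Below, $C$ and $\gamma$ denote positive constants that may change from line to line. No constant depends on $\varepsilon$, and the constants in $O(\eta)$ depend only on $c$.

### B. Upper bound on the number of tags

We prove Result 1. We may assume that there are infinitely many reigns, since otherwise at most one tag recurs. Let $S$ be any set of $k=\lfloor N\rfloor+1$ tags and put $\theta=\theta_k$. Then $\theta R<1$. Choose $\delta>0$ such that $R_1=e^{\tau+\delta}-1$ satisfies $\theta R_1\le1-2\delta$. By Appendix A, all $r_l\le R_1$ after a finite time. We consider only later times.

Let $r_*=\varepsilon/(c-\varepsilon)$ and $v_i=\max(r_i-r_*,0)$. Equation (4) can be written as

$$r_i'-r_*=\Big(1-\frac{c-\varepsilon}{M_i}\Big)(r_i-r_*)+\frac{cs_ir_i}{M_i}.$$

Together with (3) this gives

$$M_i(v_i'-v_i)\le-(cq_i-\varepsilon)v_i+cs_ir_*. \tag{13}$$

Let $m$ be the member of $S$ with the currently smallest $y_m$. For $i\in S$ put $\alpha_i=y_m/y_i$ and $H_i=\alpha_i+\theta v_i-1$. We say that $i$ is *ahead* if $H_i\le-\delta$. We show that a tag that is ahead stays ahead. A change of $m$ can only lower $\alpha_i'$, so $m$ may be kept fixed during a step.

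If $\alpha_i\le c\delta/4$, then (3) gives $\alpha_i'\le\delta$. Hence $H_i'\le\delta+\theta R_1-1\le-\delta$.

Now let $i$ be ahead with $\alpha_i>c\delta/4$. Then $m\ne i$ and $s_i\le Cy_m$. Since $q_i\ge y_m$, also $q_i\ge\gamma$. Equations (8) and (13) yield

$$M_i(H_i'-H_i)\le(1-c)y_mH_i-\theta cv_i\,[q_i-(k-1)y_m]+\theta\varepsilon v_i+cr_*(y_m+\theta s_i).$$

The bracket is nonnegative, and the last term is $O(\varepsilon y_m)$. If $(k-1)y_m\ge q_i/2$, the term $\theta\varepsilon v_i$ is also $O(\varepsilon y_m)$. Otherwise the bracket exceeds $\gamma/2$ and absorbs that term. In both cases the right-hand side is at most $y_m[-(1-c)\delta+O(\varepsilon)]<0$. So $i$ stays ahead.

A ruler $i\in S$ has $\alpha_i\le\eta(1+R_1)/(1-\eta)\le c\delta/4$, and is therefore ahead from the next step on. If all members of $S$ recurred, they would eventually all be ahead at once. This is impossible because $\alpha_m=1$. ∎

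### C. Order of succession

We prove Result 2. Let $\mathcal E_i$ be the set of states with

$$\eta/2\le q_i\le2\eta,\qquad|w_i-\tau|\le C_0\eta,\qquad r_l\le\sqrt\varepsilon\quad(l\ne i),$$

where $C_0=C_0(c)$ is fixed in Appendix B. For $n<N$, Appendices B and C show that there is a constant $\rho\in(0,1/2)$ such that a trajectory starting in $\mathcal E_i$ has the following properties.

**(a)** The next ruler $j$, if there is one, differs from $i$. Its reign lasts $[\tau+O(\eta)]/\varepsilon$ steps and reaches $q_j<\eta/2$ within a bounded number of steps. At its last time and at its exit the state lies in $\mathcal E_j$, and $q_j$ is strictly increasing there.

**(b)** If initially $y_j\ge e^\rho y_l$ for all $l\ne i,j$, then $j$ is the next ruler.

**(c)** Let $j$ be the next ruler and $l\ne i,j$. If initially $\ln(y_j/y_l)\le\rho$, then $y_l\ge2y_i$ at the last time and at the exit of the reign of $j$. If initially $\ln(y_j/y_l)\ge1/\rho$, then $y_l\le y_i/2$ at these times.

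**(d)** Every $y_l$ at the next exit is at most $C$ times its initial value. The time until the next reign begins is at most $C(1+|\ln y_i|)$, with $y_i$ taken at the next exit.

For $n=2$, condition (b) is empty and the two tags alternate forever. Let $n\ge3$.

Choose $i_0\ne i_1$ and start in $\mathcal E_{i_0}$ with $q_{i_0}=\eta$, $w_{i_0}=\tau$ and $r_l=\varepsilon$ for $l\ne i_0$. The logarithmic ratios of the $n-1$ challengers remain free and form a parameter $p\in U_0=\mathbb R^{n-2}$. Let $U_k$ be the set of $p$ whose first $k$ rulers are $i_1,\dots,i_k$. By (a), a small change of $p$ cannot create, remove or split one of the first $k$ reigns. Hence $U_k$ is open.

For $p\in U_k$, let $\varphi_k(p)\in\mathbb R^{n-2}$ be the logarithmic ratios of the challengers at the end of the $k$th reign. To make $\varphi_k$ continuous, we interpolate linearly between the last time of the reign and the exit, at the point where $q_{i_k}=\eta$. The map $\varphi_0$ is the identity. Note that $\varphi_k$ is bounded on a set precisely if all $y_l$ at the $k$th exit are bounded below on it.

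We show by induction that $\varphi_k$ is proper, meaning that preimages of compact sets are compact, and has degree $\pm1$. We use the standard homotopy and excision properties of the Brouwer degree [16]. Write $i=i_k$ and $j=i_{k+1}$.

*Properness.* Let $\varphi_{k+1}$ be bounded along a sequence in $U_{k+1}$. By (d), $\varphi_k$ is bounded along it, and so is the time between the two reigns. A subsequence therefore converges to some $p\in U_k$, and along it $q_j<\eta/2$ holds at a bounded time after the $k$th reign. Thus the trajectory of $p$ has a $(k+1)$st reign. Its ruler is shared by all nearby parameters and so equals $j$. Hence $p\in U_{k+1}$.

*Degree.* For $l\ne i,j$ let $\Delta_l=\ln(y_j/y_l)$ be the coordinates of $\varphi_k$, and let $B_l=\ln(y_l/y_i)$ be those of $\varphi_{k+1}$. Put $A_l=1-\Delta_l$. An inequality for the interpolated $\Delta_l$ holds at one at least of the two times involved, and both states lie in $\mathcal E_i$. On $U_{k+1}$, property (c) therefore gives

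$$\Delta_l\le\rho\ \Rightarrow\ A_l>0,\ B_l>0,\qquad\quad\Delta_l\ge1/\rho\ \Rightarrow\ A_l<0,\ B_l<0.$$

All zeros of the homotopy $(1-\lambda)A+\lambda B$, $0\le\lambda\le1$, thus lie in the compact set

$$K=\{p\in U_k:\ \rho\le\Delta_l\le1/\rho\ \text{ for all }l\ne i,j\}.$$

By (7), a lead of $e^\rho$ at the earlier of the two times persists at the later one. Hence (b) gives $K\subset U_{k+1}$. Since $K$ also contains all zeros of $A$ in $U_k$,

$$\deg(B,U_{k+1},0)=\deg(A,U_{k+1},0)=\deg(A,U_k,0)=\pm1.$$

This completes the induction. In particular, no $U_k$ is empty.

*Infinite sequences.* Suppose that all tags occur among $i_{k+1},\dots,i_{k+L}$. A ruler has $y\ge\gamma$ at its own exit. By (d), all $y_l\ge\gamma C^{-L}$ at the $k$th exit for $p\in U_{k+L}$. By properness, the closure of $U_{k+L}$ is a compact subset of $U_k$. Every $k$ admits such an $L$, so $\bigcap_kU_k$ is not empty. If $L$ can be chosen independently of $k$, the same lower bound and (d) bound the times between reigns. ∎

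The cyclic order described in [4] is thus realized, with a return time $n[\tau+O(\eta)]/\varepsilon$. For $3\le n<N$ it is only one of uncountably many possibilities. For example, the blocks $(1,2,3,\dots,n)$ and $(1,2,1,3,\dots,n)$ can be concatenated freely. For $k$ blocks this gives $2^k$ trajectories. By (a), any two of them differ by a fixed distance at some time before $Ck/\varepsilon$. The map (1) therefore has positive topological entropy.

### D. Typical initial conditions

We prove Result 3. Condition (12) implies $n<N$. On a trajectory starting in $\Omega$, all $r_l\le\eta$ up to the first reign, by (6). Appendices B and C therefore apply to all of its reigns. By Appendix D, almost every such trajectory has infinitely many reigns. Successive rulers differ, which settles the case $n=2$.

Now assume (12), and suppose that a trajectory with infinitely many reigns has a tag $m$ that does not recur. Let $S$ be the set of recurring tags, so $|S|\le n-1$. We introduce the frequency $E$ of a fictitious rare tag by $E(0)=1$ and $E'=M_0E$. By (2), the ratios $a_l=E/y_l$ obey

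$$a_l'-a_l=-E\,\frac{1-c-cr_l}{M_l}. \tag{14}$$

Eventually $r_m\le\eta$. Since $a_m$ stays positive, $\sum_tE<\infty$, and so every $a_l$ converges. For $l\in S$ the limit is zero, because $y_l\ge\gamma$ during the reigns of $l$. We sum (14) from the beginning $t_*$ of a late reign and use $a_l(t_*)>0$. This gives

$$\sum_{t\ge t_*}\sum_{l\in S}\frac{cEr_l}{M_l}<(n-1)\,\frac{1-c}{c-\varepsilon}\sum_{t\ge t_*}E. \tag{15}$$

We compare the two sides reign by reign. Here $o(1)$ denotes terms that vanish with $\eta$. Consider a reign of $i$ with exit $t_1$, and let $a=\min_{l\ne i}a_l(t_1)$.

*Right-hand side.* During the reign each challenger has $a_l'/a_l=1+O(q_i)$ and $E\le a_lq_i$. Since $\sum q_i=O(\eta)$ by Appendix B, the reign contributes $O(\eta)\,a$ to $\sum E$. From $t_1$ until the next reign begins, the challenger with $a_l(t_1)=a$ has $r_l\le2\sqrt\varepsilon$. Its $a_l$ loses at least $[1-c-o(1)]E/2$ per step and remains positive. The reign and the time up to the next one therefore contribute at most

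$$[2+o(1)]\,(n-1)\,a/c \tag{16}$$

to the right-hand side of (15).

*Left-hand side.* Follow the trajectory from $t_1$ until either $r_i$ or $\min_{l\ne i}a_l$ has been halved. By Appendix C this takes a bounded time, during which all challengers have $r_l\le2\sqrt\varepsilon$. Hence $q_i\le[2+o(1)](n-1)E/a$ on this stretch.

If $r_i$ is halved, (4) gives $\sum cq_ir_i/M_i\ge R/2-o(1)$. If the minimum is halved, (14) and (3) give $\sum E\ge ca/2$, while $r_i\ge R/2-o(1)$ throughout. In either case tag $i$ contributes at least

$$[1-o(1)]\,aR\,\min\Big\{\frac1{4(n-1)},\ \frac{c^2}8\Big\} \tag{17}$$

to the left-hand side of (15). The stretch ends before $i$ rules again, so no term is counted twice.

Under (12), expression (17) exceeds (16) for every reign. This contradicts (15). ∎

### E. Influence of the cost of cooperation $c$

In terms of the dilogarithm, the equation $g(\tau)=0$ reads

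$$\tau\ln(1+c)=\mathrm{Li}_2\Big(\frac1{1+c}\Big)-\mathrm{Li}_2\Big(\frac{e^{-\tau}}{1+c}\Big). \tag{18}$$

For $c\to0$ the last term is exponentially small. The identity $\mathrm{Li}_2(z)+\mathrm{Li}_2(1-z)=\pi^2/6-\ln z\,\ln(1-z)$ then gives

$$N(c)\sim e^{\pi^2/12-1}\;c\;e^{\pi^2/(6c)}. \tag{19}$$

In this limit (12) allows $n$ up to about $\sqrt{cN/8}$, which is also exponentially large in $1/c$. For the value $c=0.1$ used in [4], Eq. (18) gives $\tau\approx13.9$ and $N\approx10^6$, and (12) holds for all $n\le60$.

Every number of tags has a single critical cost. With $u=1/(n-1+1/c)\le1/2$, the condition $n<N(c)$ is equivalent to

$$I_n(c)=\int_u^1\ln(1+c-z)\,\frac{dz}z<0.$$

Its derivative is

$$\frac{dI_n}{dc}=\int_u^1\frac{dz}{z(1+c-z)}-\frac{u\ln(1+c-u)}{c^2}\ \ge\ \frac{\ln2}2-\frac14>0.$$

Moreover $I_n<0$ for small $c$ by (19), and $I_n(1)>0$. So $I_n$ has a unique zero $c_n$. For weak drift, all $n$ tags can take turns if $c<c_n$, and they cannot if $c>c_n$.

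For two tags $c_2\approx0.67$, close to the value $0.661$ found numerically in [4] at $\varepsilon=0.01$. For $c<c_2$, Result 3 and property (d) give the frequency of the tides,

$$f=[1+O(\eta)]\,\frac{\varepsilon}{2\tau(c)}. \tag{20}$$

Here $\eta$ can be taken arbitrarily small as $\varepsilon\to0$. This proves the linear law of [4] and determines its prefactor.

## IV. Summary and Outlook

We have shown that a weak drift towards tolerance supports only a limited number of alternating tags. A ruler accumulates the tolerance $R$ before it is overthrown. This tolerance must suffice to push it behind every challenger, since otherwise the rarest tag never gets its turn. The balance yields the capacity (11). Below the capacity the order of succession is arbitrary. Both statements made in [4] about many tags thus need to be qualified.

Our results hold for small $\varepsilon$ at fixed $c$, and we have not estimated how small $\varepsilon$ must be. Result 1 limits the number of tags that dominate, not the number that survive at a low frequency. We leave open the borderline case $n=N(c)$, the behavior of typical trajectories between the bounds (12) and (11), and the statistics of typical orders of succession. Finally, the challengers become exponentially rare in $1/\varepsilon$ during a reign. In a finite population they would have to be resupplied by tag mutations, and it would be interesting to know how this changes the capacity.

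## Appendix A: Bound on the tolerance

We show that for any $\delta>0$, and for $\eta$ and $\varepsilon$ small enough, a trajectory with infinitely many reigns eventually has all $w_l\le\tau+\delta$.

During a reign of $i$ write $w=w_i$, $q=q_i$ and $Z=\sum_{l\ne i}y_l$. Then $F=e^{-w}+O(q)$ and $M_i=1+O(q+\varepsilon)$. Equations (2) and (4) give

$$w'-w=\varepsilon+O(q+\varepsilon^2),\qquad w'-w\le\varepsilon[1+O(\eta)], \tag{A1}$$

$$\ln(Z'/Z)=h(w)+O(q+\varepsilon), \tag{A2}$$

with constants that depend only on $c$.

Choose $\mu>0$ so small that the convex function $g_\mu(w)=g(w)-\mu w$ has its positive zero at some $\tau_\mu\le\tau+\delta/2$. Take $\eta\ll\mu$. Let the reign begin at $t_0\ge1$. No tag rules at time $t_0-1$, because $s_i'\le2s_i$. Let $\kappa$ be the maximum of $1$ and the challengers' $r_l$ at that time. By (6), $\kappa$ bounds these $r_l$ throughout the reign. Put $\Lambda=\ln[(1+\kappa)/\varepsilon]$ and

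$$P=g_\mu(w)-\varepsilon\ln Z.$$

Each step of the reign falls under one of three cases.

1. If $q\le\varepsilon^2$, then $P'-P=-\mu\varepsilon+O(\varepsilon^2)<0$.
2. If $w'\ge\tau_\mu$, then $g_\mu$ is increasing between $w$ and $w'$. It grows by at most $\varepsilon[h(w)-\mu+O(\eta)]$, while $\varepsilon\ln Z$ grows by $\varepsilon[h(w)+O(\eta)]$. Hence $P'\le P$.
3. Otherwise $g_\mu(w')\le0$ and $Z'\ge c\varepsilon^2/[2(1+\kappa)]$. Hence $P'\le C\varepsilon\Lambda$.

Initially $P\le g_\mu(w(t_0))+C\varepsilon\Lambda$, and always $g_\mu(w)\le P$. By convexity, up to and including the exit,

$$w\le\max\{\tau_\mu,\,w(t_0)\}+C\varepsilon\Lambda. \tag{A3}$$

For any tag that is not ruling, (6) gives

$$w_l'\le\max\{\tau,\,w_l-\gamma\}. \tag{A4}$$

Now let $G=\sum_l\max(w_l-\tau-\delta,0)$. We divide time into blocks. Each reign together with the step leading into it is a block, and so is each remaining step. By (A4), the term of $G$ that belongs to a tag which is not ruling drops by $\gamma$ per step until it vanishes. Consider a block of $D$ steps that contains a reign.

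If $C\varepsilon\Lambda\le\min(\gamma,\delta)/2$, then (A3) and (A4) show that the ruler's term drops by $\gamma/2$ or vanishes. If it was zero, it stays zero throughout the block.

Otherwise $\ln(1+\kappa)$ is at least of order $1/\varepsilon$. The ruler's term then rises by at most $\min\{2\varepsilon D,\,C\varepsilon\Lambda\}$. The largest challenger term drops by at least $\min\{\gamma D,\,\ln(1+\kappa)-\tau-\delta\}$, which is more than twice as much.

Thus $G$ drops by a fixed amount in every block until it vanishes. From then on only the first alternative occurs, and $G$ stays zero.

## Appendix B: Duration of a reign

Call a reign of $i$ *regular* if it begins at a time $t_0\ge1$ with $r_i(t_0)\le\eta$, and if all $r_l\le R+1$ at times $t_0-1$ and $t_0$. We use the notation of Appendix A, now with $P=g(w)-\varepsilon\ln Z$. In this appendix all constants depend only on $c$.

Throughout the reign $Z\le q\le(R+2)Z$. Initially $Z$ is of order $\eta$ by (3), so $P=O(\eta)$. Equations (A1) and (A2) give $P'-P=O(q+\varepsilon^2)$. Therefore

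$$P=O(\eta),\qquad w=\varepsilon(t-t_0)+O(\eta), \tag{B1}$$

as long as $\sum q=O(\eta)$ and $t-t_0=O(1/\varepsilon)$. We verify these two conditions inductively in three stages. Let $w_c=-\ln c$ be the zero of $h$.

1. While $w\le w_c/2$, we have $f_i\ge\sqrt c\,(1-\eta)$ and $\bar f_i\le c+\eta$. By (5), $q$ shrinks by a fixed factor per step. This stage contributes $O(\eta)$ to $\sum q$ and takes $O(1/\varepsilon)$ steps.
2. While $w_c/2\le w\le(w_c+\tau)/2$, we have $g(w)\le-\gamma$. By (B1), $q$ is exponentially small in $1/\varepsilon$, so $w$ crosses this interval in $O(1/\varepsilon)$ steps. By (6), the challengers now have $r_l=O(\varepsilon)$.
3. From then on $f_i\le e^{-w}\le c-\gamma$ and $\bar f_i\ge c-O(\varepsilon)$, so $q$ grows by a fixed factor per step. This stage contributes $O(\eta)$ to $\sum q$. Hence $w$ cannot fall back by more than $O(\eta)$, and the bound on $f_i$ persists. The stage starts from $\ln q\ge-C/\varepsilon$ and therefore ends after $O(1/\varepsilon)$ steps.

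At the last time of the reign and at the exit, $\eta/2\le q\le2\eta$. Then (B1) gives $g(w)=O(\eta)$ and thus $|w-\tau|\le C_0\eta$, which defines $C_0$. Both states lie in $\mathcal E_i$, and the reign has lasted $[\tau+O(\eta)]/\varepsilon$ steps.

Finally, any two challengers have $M_l/M_m=1+O(q)$, so their ratio changes only by a factor $1+O(\eta)$ over the reign. Since $Z$ is of order $\eta$ and $y_i$ is of order one at both ends, every $y_l$ at the exit is within a constant factor of its value at $t_0$.

## Appendix C: Replacement of the ruler

Let $n<N$ and $\theta=\theta_n$, so that $\theta R>1$. We start in $\mathcal E_i$ at time $0$.

First set $\varepsilon=0$ and $x_l=0$ for $l\ne i$, allowing $y_l=0$. These limiting states form a compact set. Let $j$ be a most frequent challenger. By (2) it keeps this position, and exact ties persist. For small $\eta$ we initially have $H\ge(\theta R-1)/2$, and (9) gives

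$$H'\ge H\,[1+(1-c)y_j/2].$$

By (4), $r_i$ does not increase. Hence there is a $q_*=q_*(c)$ such that $q_i\le q_*$ implies $\alpha\le c/2$. In that case $H>0$ and $\theta\le c$ give $r_i\ge1/c-1/2$. Thus $f_i\le c/(1+c/2)$ while $\bar f_i\ge c$, and $q_i$ grows by a fixed factor. If instead $q_i>q_*$, then $q_i'\ge cq_*>2\eta$.

It follows that $y_j\ge\eta/(2n)$ at all times. So $H\to\infty$ and $r_i\to0$ at uniform geometric rates. We fix a time $T$ with $r_i(T)\le\eta/2$ and $y_j(T)\ge4y_i(T)$ for all limiting states.

The $T$th iterate of (1) is uniformly continuous in the state and in $\varepsilon$. We can therefore choose $\rho\in(0,1/2)$ such that the following holds on $\mathcal E_i$ for all small $\varepsilon$.

- Up to time $T$, $q_i$ increases until it reaches $\eta$ and then stays above $\eta$. Moreover $r_i\le R+1$, $r_i(T)\le\eta$, and by (4) $r_l\le2\sqrt\varepsilon$ for $l\ne i$.
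- With $y_*=\max_{l\ne i}y_l(0)$, every challenger $l$ satisfies

$$y_l(0)\ge e^{-2\rho}y_*\ \Rightarrow\ y_l(T)\ge2y_i(T), \tag{C1}$$

$$y_l(0)\le e^{-1/\rho}y_*\ \Rightarrow\ y_l(T)\le y_i(T)/2. \tag{C2}$$

The implication (C2) needs only (3) and a sufficiently small $\rho$. By (6), the bounds $r_i\le\eta$ and $r_l\le2\sqrt\varepsilon$ persist after time $T$ until the tag concerned rules. We now derive the properties used in Sec. III C.

(a) By (C1) and (7), tag $i$ trails another tag from time $T$ until the next reign, so it is not the next ruler. The next reign is regular, whether it begins before or after $T$, and Appendix B applies.

(b) By (7), a challenger that initially trails another one by the factor $e^\rho$ keeps trailing and cannot be the next ruler. Under the hypothesis of (b), only $j$ remains. If there were no next reign, $j$ would lead all tags by a fixed factor after time $T$, with $y_j\ge1/(2n)$. Then (7) would give $q_j\to0$, a contradiction.

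(c) As just seen, the next ruler has $y_j(0)\ge e^{-\rho}y_*$. The two hypotheses of (c) therefore imply those of (C1) and (C2), respectively. The next reign ends long after $T$. Neither $i$ nor $l$ rules in it, so by (7) the conclusions persist up to its exit.

(d) Up to time $T$, each $y_l$ grows by at most the factor $2^T$. From $T$ until the next reign, $y_{\max}=\max_ly_l\ge1/(2n)$. By (7), $y_l/y_{\max}$ decays geometrically whenever it is at most $1/2$, which is the case for $l=i$. So at the beginning of the next reign, at time $t_0$, we have $y_l(t_0)\le Cy_l(0)$ for all $l$, and $y_i(t_0)\le Ce^{-\gamma t_0}$. The last paragraph of Appendix B carries both bounds to the exit.

## Appendix D: Unstable fixed points

Let $n<N$ and consider a trajectory from $\Omega$ with only finitely many reigns. Each of them ends, so eventually all $q_l\ge\eta$, and then all $r_l=O(\varepsilon)$. By (7), each ratio $y_{\max}/y_l$ then either stays below $1+\sqrt\varepsilon$ or tends to infinity. The trajectory therefore ends up within $O(\sqrt\varepsilon)$ of a purely intolerant state in which $k$ tags have the frequency $1/k$. Since nobody rules, $k\ge2$.

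For $\varepsilon=0$ this state is a fixed point. Its Jacobian matrix is block triangular, with the eigenvalues

$$1+\frac{1-c}k,\qquad1-\frac{1-c}k,\qquad1-c+\frac ck,\qquad(1-c)\Big(1-\frac1k\Big),$$

of multiplicities $k-1$, $n-k$, $k$ and $n-k$. The first exceeds one and the others lie in $(0,1)$.

For small $\varepsilon$ there is thus a nearby hyperbolic fixed point of (1), regarded as a map of the hyperplane $\sum_ls_l=1$. By the stable manifold theorem [17], the orbits that remain in a fixed small neighborhood lie on a manifold of codimension $k-1\ge1$. The map is polynomial and its Jacobian determinant does not vanish identically, so preimages of null sets are null sets. Hence the initial conditions in $\Omega$ with finitely many reigns have measure zero.
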